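\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}

\title{Tight Egalitarian Welfare Guarantees for\\ Truthful and Envy-free Random Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a mechanism without money can serve the worst-off of $n$ agents with normalized additive valuations.
Equal division approximates the optimal egalitarian welfare within a factor of $n$.
Aziz \textit{et al.} (AAMAS'16) showed that truthful mechanisms and envy-free mechanisms must each lose a factor of $\Omega(n^{1/5})$, and the gap was left open.

We close this gap: under either requirement, the optimal ratio is $\Theta(n^{1/3})$.
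More generally, for every fixed $q>0$, the optimal ratio for the power mean of the utilities with exponent $-q$ is $\Theta(n^{q/(3q+1)})$.
Our truthful mechanism maximizes Nash welfare over two copies of the items, with a cap on what each agent may take from the second copy.

We then turn to one-sided matching, where each agent receives exactly one item.
Here the optimal ratio for egalitarian welfare is $\Theta(n^{2/3})$, again under either requirement.
All our mechanisms allocate every item completely, and our lower bounds persist when truthfulness is relaxed to any constant incentive ratio.
\end{abstract}

\section{Introduction}

In the random assignment problem, a set of items is distributed among $n$ agents by a lottery, and no money changes hands.
An agent with an additive valuation cares only about the probability of receiving each item, so the items may be regarded as divisible.
Utilities are made comparable by normalizing each agent's value for the set of all items to $1$.

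A basic measure of the quality of an allocation is its \emph{egalitarian welfare}, the expected utility of the worst-off agent.
An allocation of maximum egalitarian welfare can be found by linear programming, but it has two drawbacks.
It need not be \emph{envy-free}, as an agent may prefer another agent's bundle to her own.
Moreover, a rule that selects it is not \emph{truthful}, as an agent can gain by pretending that she is hard to satisfy.
Dividing every item equally has neither drawback, but it gives each agent a utility of only $1/n$, while the optimum can be as large as $1$.

Aziz, Chen, Filos-Ratsikas, Mackenzie and Mattei \cite{ACFMM16} studied how much of this loss is necessary.
They showed that mechanisms using only ordinal information, including probabilistic serial and random serial dictatorship, lose a factor of $\Omega(n)$.
For mechanisms that may use the values themselves, they proved a lower bound of $\Omega(n^{1/5})$ under truthfulness and under envy-freeness.
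To our knowledge, neither this bound nor the trivial upper bound of $n$ has been improved.
For one-sided matching, Abebe, Cole, Gkatzelis and Hartline \cite{ACGH20} likewise proposed the normalized egalitarian optimum as a benchmark for future work on truthful mechanisms.

The natural tool for such questions is the Maximum Nash Welfare (MNW) allocation, which maximizes the product of the utilities.
It is envy-free, and the Partial Allocation (PA) mechanism of Cole, Gkatzelis and Goel \cite{CGG13} truthfully gives each agent a $1/e$ fraction of her MNW utility.
By itself, however, MNW is no better than equal division for our objective.
To see this, suppose that each of $n-1$ agents values a different single item, and the last agent values these $n-1$ items equally.
The MNW allocation gives the last agent a utility of $1/n$, although everyone could have $1/2$.
This leaves the following question: \emph{What fraction of the optimal egalitarian welfare can a truthful mechanism, or an envy-free mechanism, guarantee?}

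\subsection{Our Results}

We determine this fraction up to constant factors.
The table lists the optimal approximation ratios, each of which is the same for truthful and for envy-free mechanisms.

\begin{center}
\begin{tabular}{lll}
\toprule
Setting & Objective & Optimal ratio\\
\midrule
Additive & egalitarian welfare & $\Theta(n^{1/3})$\\
Additive & power mean with fixed exponent $-q<0$ & $\Theta(n^{q/(3q+1)})$\\
Matching & egalitarian welfare & $\Theta(n^{2/3})$\\
\bottomrule
\end{tabular}
\end{center}

The first row closes both gaps of \cite{ACFMM16}, and the last row answers the question of \cite{ACGH20} for the egalitarian benchmark.
The middle row connects the first with the constant ratio for Nash welfare, which is the limit of the power means as $q\to0$.
The bounds hold with no restriction on the number of items in the additive setting.

Our truthful mechanisms (Section~\ref{sec:truthful}) maximize Nash welfare over two copies of the items, where no agent may take more than a $1/k$ share of the second copy.
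An agent who is already well off derives only a small part of her utility from the second copy, so she competes for it only weakly.
The optimality condition of Nash welfare then shows that very few agents fall a factor of $2k$ below their target.
In the additive setting, there are so few of them that each can be offered a small share of every item.

Our envy-free mechanisms (Section~\ref{sec:ef}) use the same two copies, rationed by prices.
The lower bounds (Section~\ref{sec:lower}) hold for all envy-free mechanisms, and for all mechanisms in which misreporting raises an agent's utility by at most a constant factor.

\subsection{Related Work}

The closest earlier work is \cite{ACFMM16}, discussed above.
Truthful approximation of the \emph{sum} of normalized utilities was studied in \cite{GC10,HSTZ11} for additive valuations and in \cite{FFZ14} for one-sided matching.
The welfare lost by insisting on fairness is known as the price of fairness \cite{BFT11,CKKK12}.
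For cake cutting with connected pieces, the egalitarian price of envy-freeness is linear in $n$ \cite{AD15}.
The incentive ratio was introduced for Fisher markets in \cite{CDZ11}.

We borrow several tools.
The scaling that makes Nash welfare maximization truthful is that of the PA mechanism \cite{CGG13}.
Giving the leftover resources to an agent whose report is ignored is a known device for balancing budgets \cite{F04}.
Serving half of the agents at a time and filling up their bundles with a uniform lottery follows \cite{ACGH20}.
Our rationing lemma is a form of the existence of equilibrium prices in assignment markets \cite{SS71}, and it is close to the Strong Demand Matching mechanism of \cite{CGG13}.
We include proofs of these ingredients.

\section{Preliminaries}

There is a set $N=[n]$ of agents, with $n\ge2$, and there are $m$ items.
Agent $i$ has a valuation $v_i\in\mathbb{R}^m_{\ge0}$ with $\sum_j v_{ij}=1$.
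For a vector $z\in\mathbb{R}^m_{\ge0}$, write $v_i(z)=\sum_j v_{ij}z_j$ and $|z|=\sum_j z_j$.
The all-ones vector is $\one$, and vectors are compared coordinatewise.

We consider two settings, which differ in the set $X$ of admissible bundles.
In the \emph{additive setting}, $X=[0,1]^m$.
In the \emph{matching setting}, $m=n$ and $X=\{z\ge0:|z|\le1\}$.
For $A\subseteq N$, let $F_A$ be the set of \emph{partial allocations} to $A$, that is, tuples $(x_i)_{i\in A}$ with $x_i\in X$ and $\sum_{i\in A}x_i\le\one$.
An \emph{allocation} is a member of $F_N$ with $\sum_i x_i=\one$.
In both settings, every partial allocation can be extended to an allocation, and every allocation is the matrix of marginals of a lottery over integral allocations.

An allocation is \emph{envy-free} if $v_i(x_i)\ge v_i(x_l)$ for all agents $i,l$.
A mechanism $\M$ maps each profile $v$ of valuations to an allocation, and it is envy-free if all its outputs are.
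It has \emph{incentive ratio at most $\rho$} if
\[
v_i(\M_i(v_i',v_{-i}))\le\rho\cdot v_i(\M_i(v))\qquad\text{for all }v,\ i\text{ and }v_i'.
\]
It is \emph{truthful} if this holds with $\rho=1$.
In terms of lotteries, this is truthfulness in expectation.

\paragraph{Objectives}
Fix $q\in(0,\infty]$.
For a vector $u$ of utilities, let
\[
L(u)=\Big(\sum_i u_i^{-q}\Big)^{1/q}\quad\text{if }q<\infty,\qquad L(u)=\max_i\frac1{u_i}\quad\text{if }q=\infty.
\]
Put $\gamma=q/(q+1)$, so that $1/\gamma=1+1/q$.
For $q=\infty$, we read $1/q=0$, $\gamma=1$ and $q/(3q+1)=1/3$.
The \emph{$q$-welfare} of the $n$ agents is $n^{1/q}/L(u)$.
This is the power mean with exponent $-q$, and for $q=\infty$ it is the egalitarian welfare.

For nonempty $A\subseteq N$, let $L_A^*$ be the minimum of $L((v_i(x_i))_{i\in A})$ over $x\in F_A$.
Note that $1\le L_A^*<\infty$ and that $L_A^*$ does not decrease when $A$ grows.
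The \emph{approximation ratio} of a mechanism is the supremum of $L(u)/L_N^*$ over all profiles with $n$ agents, where $u$ is the utility vector of its output.

\subsection{Nash Welfare and Partial Allocation}

Let $P$ be a compact convex set of outcomes, and let $A$ be a nonempty set of agents.
Suppose that each $i\in A$ has a linear utility function $g_i$ that is nonnegative and not identically zero on $P$.
Let $z^*$ maximize $\prod_{i\in A}g_i$ over $P$.
By convexity, all $g_i(z^*)$ are positive.
The \emph{PA factor} of agent $i$ is
\[
\phi_i=\frac{\prod_{l\in A\setminus\{i\}}g_l(z^*)}{\max_{z\in P}\prod_{l\in A\setminus\{i\}}g_l(z)}.
\]

\begin{lemma}[\cite{CGG13}]\label{lem:nash}
The following statements hold.
\begin{enumerate}
\item[(a)] $\sum_{i\in A}g_i(z)/g_i(z^*)\le|A|$ for every $z\in P$.
\item[(b)] $1/e\le\phi_i\le1$.
\item[(c)] If $z'$ and $\phi_i'$ are obtained after replacing $g_i$ by another such function, then $\phi_i'\,g_i(z')\le\phi_i\,g_i(z^*)$.
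\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) says that the derivative of $\sum_i\ln g_i$ at $z^*$ in the direction $z-z^*$ is at most zero.
In (b), the upper bound and the case $|A|=1$ are clear.
Otherwise, (a) and the AM--GM inequality give $\prod_{l\ne i}g_l(z)/g_l(z^*)\le(|A|/(|A|-1))^{|A|-1}\le e$ for all $z\in P$.
In (c), the factors $\phi_i$ and $\phi_i'$ have the same denominator, so the claim is just $\prod_{l\in A}g_l(z')\le\prod_{l\in A}g_l(z^*)$.
\end{proof}

\subsection{Two Numerical Lemmas}

The next two lemmas are used by both of our mechanisms for the additive setting.
In them, $\theta$ and $u$ are positive vectors indexed by the same set of agents, and
\begin{equation}\label{eq:kD}
k=\big\lceil n^{q/(3q+1)}\big\rceil,\qquad D=(kL(\theta))^\gamma.
\end{equation}
The reader may think of $\theta$ as the optimal utilities and of $u$ as the utilities reached by a mechanism.
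For egalitarian welfare, $k$ is about $n^{1/3}$, and $1/D$ is the optimal welfare divided by $k$.

\begin{lemma}\label{lem:holder}
If $\sum_i\theta_i/u_i\le Cn$ for some $C\ge1$, then $\sum_i\min\{1,1/(ku_i)\}\le CkD$.
\end{lemma}

\begin{proof}
Since $\min\{1,t\}\le t^\gamma$, H\"older's inequality gives
\[
\sum_i\min\Big\{1,\frac1{ku_i}\Big\}\le k^{-\gamma}\sum_i\Big(\frac{\theta_i}{u_i}\Big)^{\gamma}\theta_i^{-\gamma}\le\Big(\frac{Cn}{k}\Big)^{\gamma}L(\theta)^\gamma.
\]
Finally, $n\le k^{3+1/q}=k^{2+1/\gamma}$ implies $(n/k)^\gamma\le k^{1+\gamma}$.
\end{proof}

\begin{lemma}\label{lem:floor}
Suppose that the set $S=\{i:u_i<\theta_i/(2k)\}$ has size at most $2D$.
\begin{enumerate}
\item[(a)] At most $3D$ agents have $u_i<1/(2D)$.
\item[(b)] If $U_i\ge\max\{u_i,1/(2D)\}$ for all $i$, then $L(U)\le2\cdot3^{1/q}\,kL(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An agent outside $S$ with $u_i<1/(2D)$ has $\theta_i<k/D$.
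Suppose first that $q=\infty$.
Then $k/D=\min_i\theta_i$, so there is no such agent.
Also, $L(U)\le2D=2kL(\theta)$.

Now let $q<\infty$, so that $D^{q+1}=(kL(\theta))^q$.
The number of agents with $\theta_i<k/D$ is at most $(k/D)^qL(\theta)^q=D$, which proves (a).
For (b),
\[
\sum_iU_i^{-q}\le\sum_{i\notin S}\Big(\frac{2k}{\theta_i}\Big)^q+2D\cdot(2D)^q\le3\,(2kL(\theta))^q.\qedhere
\]
\end{proof}

\section{Truthful Mechanisms}\label{sec:truthful}

In this section, we prove the upper bounds for truthful mechanisms.

\begin{theorem}\label{thm:truthful}
In the additive setting, for every $q\in(0,\infty]$, there is a truthful mechanism with approximation ratio at most $24e\cdot6^{1/q}\lceil n^{q/(3q+1)}\rceil$ for $q$-welfare.
\end{theorem}

\begin{theorem}\label{thm:truthful-matching}
In the matching setting, there is a truthful mechanism with approximation ratio at most $48e\cdot n^{2/3}$ for egalitarian welfare.
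\end{theorem}

\subsection{The Capped Nash Program}

Fix a real number $k\ge1$ and a nonempty set $A\subseteq N$.
Suppose that each $i\in A$ has a nonzero vector $w_i\in\mathbb{R}^m_{\ge0}$ with $|w_i|\le1$, and write $w_i(z)=\sum_jw_{ij}z_j$.
The \emph{capped Nash program} is
\[
\text{maximize }\prod_{i\in A}w_i(a_i+b_i)\quad\text{subject to}\quad a\in F_A,\quad b\in F_A,\quad kb_i\in X\text{ for all }i\in A.
\]
Thus $a$ and $b$ allocate two separate copies of the items, and the cap applies only to $b$.
The feasible set is compact and convex, and it does not depend on the vectors $w_i$.
Hence Lemma~\ref{lem:nash} applies.
The following lemma is the core of both mechanisms.

\begin{lemma}\label{lem:capped}
Let $(a,b)$ be optimal, and let $u_i=w_i(a_i+b_i)$.
Let $y\in F_A$ be arbitrary, and let $\theta_i=w_i(y_i)$.
Then $\sum_{i\in A}\theta_i/u_i\le n$, and every $S\subseteq A$ satisfies
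\begin{equation}\label{eq:capped}
\sum_{i\in S}\Big(\frac{\theta_i}{u_i}-k\Big)\le\sum_{i\in A}\min\Big\{1,\frac1{ku_i}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:nash}(a) applied to the outcome $(y,0)$.

For the second, let $\beta_i=w_i(b_i)/u_i$ be the fraction of agent $i$'s utility that comes from the second copy.
The cap gives $w_i(b_i)\le1/k$, and hence $\beta_i\le\min\{1,1/(ku_i)\}$.
Define
\[
b_i'=\begin{cases}y_i/k,&i\in S,\\(1-1/k)\,b_i,&i\in A\setminus S.\end{cases}
\]
Then $\sum_ib_i'\le\frac1k\one+(1-\frac1k)\one=\one$, and $kb_i'\in X$ for all $i$.
So $(a,b')$ is feasible, and Lemma~\ref{lem:nash}(a) gives $\sum_iw_i(b_i')/u_i\le\sum_i\beta_i$.
This rearranges to
\[
\sum_{i\in S}\Big(\frac{\theta_i}{ku_i}-\beta_i\Big)\le\frac1k\sum_{i\in A\setminus S}\beta_i.
\]
Multiplying by $k$ and using the bounds on $\beta_i$ yields \eqref{eq:capped}.
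\end{proof}

\subsection{The Additive Setting}

Let $k$ be as in \eqref{eq:kD}, and write $D_A=(kL_A^*)^\gamma$.
We first describe a mechanism $T_A$ that returns a partial allocation to a set $A$ of at least two agents.
\begin{enumerate}
\item Solve the capped Nash program for $A$ with $w_i=v_i$. Let $(a,b)$ be the solution, $u_i$ the utilities, and $\phi_i$ the PA factors.
\item For each $i\in A$, let $t_i=1/(4eD_{A\setminus\{i\}})$.
\item If $\phi_iu_i\ge t_i$, give agent $i$ the bundle $\frac13\phi_i(a_i+b_i)$. Otherwise, give her $\frac13t_i\one$.
\end{enumerate}
The second bundle is an outside option whose size is determined by the other agents' reports.

\begin{lemma}\label{lem:partial}
The mechanism $T_A$ is truthful and returns a partial allocation.
Its utility vector $U$ satisfies $L(U)\le12e\cdot3^{1/q}\,kL_A^*$.
\end{lemma}

\begin{proof}
Reporting truthfully gives agent $i$ the utility $\frac13\max\{\phi_iu_i,t_i\}$.
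A misreport does not change $t_i$.
It gives her either the same outside option or, by Lemma~\ref{lem:nash}(c), a bundle worth at most $\frac13\phi_iu_i$.
Hence $T_A$ is truthful.

Write $D=D_A$.
We claim that
\begin{equation}\label{eq:t}
\frac1{4eD}\le t_i\le\frac1{2eD}.
\end{equation}
The first inequality follows from $L^*_{A\setminus\{i\}}\le L_A^*$.
For the second, give agent $i$ half of every item, and give the others half of their bundles in an optimal partial allocation to $A\setminus\{i\}$.
Since $L^*_{A\setminus\{i\}}\ge1$, this shows $L_A^*\le2^{1+1/q}L^*_{A\setminus\{i\}}$, that is, $D\le2D_{A\setminus\{i\}}$.

Let $y\in F_A$ attain $L_A^*$, let $\theta_i=v_i(y_i)$, and let $S=\{i:u_i<\theta_i/(2k)\}$.
Each member of $S$ contributes more than $k$ to the left side of \eqref{eq:capped}.
By Lemmas~\ref{lem:capped} and~\ref{lem:holder}, the right side is at most $kD$.
Hence $|S|\le D$, and Lemma~\ref{lem:floor} applies.

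An agent who receives the outside option has $u_i\le e\phi_iu_i<et_i\le1/(2D)$.
By Lemma~\ref{lem:floor}(a), there are at most $3D$ such agents.
The total amount of each item handed out is therefore at most
\[
\frac13\Big(2+\frac{3D}{2eD}\Big)<1.
\]
Finally, \eqref{eq:t} and Lemma~\ref{lem:nash}(b) give $U_i\ge\frac1{6e}\max\{u_i,1/(2D)\}$.
The bound on $L(U)$ follows from Lemma~\ref{lem:floor}(b).
\end{proof}

It remains to hand out the leftovers without affecting incentives.

\begin{proof}[Proof of Theorem~\ref{thm:truthful}]
For $n=2$, equal division has ratio at most $2$.
Suppose that $n\ge3$.
For $h\in\{1,2\}$, run $T_{N\setminus\{h\}}$ and give everything that remains to agent $h$.
This rule is truthful, because the bundle of agent $h$ does not depend on her report.
Our mechanism outputs the average of the two allocations, so it is truthful as well.

Every agent takes part in at least one of the two runs, and she keeps at least half of her utility from that run.
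By Lemma~\ref{lem:partial} and $L^*_{N\setminus\{h\}}\le L_N^*$, the final utility vector $U$ satisfies $L(U)\le2\cdot2^{1/q}\cdot12e\cdot3^{1/q}\,kL_N^*$.
\end{proof}

\subsection{The Matching Setting}

In a matching, every bundle must have total mass exactly $1$.
We fill up bundles with the uniform lottery, which is worth $1/n$ to everyone, and we apply the capped Nash program to the gains over that lottery.

\begin{proof}[Proof of Theorem~\ref{thm:truthful-matching}]
Let $k=n^{2/3}$.
Fix a partition of $N$ into two sets of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.
For each of these sets $A$, compute an allocation as follows, and output the average of the two.
\begin{enumerate}
\item Let $w_{ij}=\max\{v_{ij}-1/n,0\}$ and $A^+=\{i\in A:w_i\ne0\}$.
\item If $A^+$ is nonempty, solve the capped Nash program for $A^+$, choosing a solution with $a_{ij}=b_{ij}=0$ whenever $w_{ij}=0$. Let $u_i$ and $\phi_i$ be the utilities and PA factors. Put $z_i=\frac16\phi_i(a_i+b_i)$ for $i\in A^+$, and $z_i=0$ for $i\in A\setminus A^+$.
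\item Give each $i\in A$ the bundle $x_i=z_i+\frac{1-|z_i|}{n}\one$. Divide what remains equally among $N\setminus A$.
\end{enumerate}

\paragraph{Feasibility}
We have $|z_i|\le1/3$, so $x_i\ge0$ and $|x_i|=1$.
The agents in $A$ use at most $1/3+|A|/n\le1$ of each item.
The remaining mass is $n-|A|$, so every other agent also receives mass $1$.

\paragraph{Truthfulness}
The bundle of an agent outside $A$ does not depend on her report.
Let $i\in A$, and let $w_i$ be derived from her true valuation.
Whatever she reports, her utility is
\[
\frac1n+\sum_j\Big(v_{ij}-\frac1n\Big)z_{ij}\le\frac1n+w_i(z_i),
\]
with equality if she reports truthfully.
If $w_i=0$, or if her report makes her leave $A^+$, then $w_i(z_i)=0$.
Otherwise, Lemma~\ref{lem:nash}(c) shows that $w_i(z_i)$ is at most its truthful value.
So she cannot gain.

\paragraph{Welfare}
Let $y$ be an allocation with optimal egalitarian welfare $\mu$.
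Every agent has utility at least $1/n$ in the run for her own set, and hence at least $1/(2n)$ overall.
This suffices if $\mu\le2n^{-1/3}$.

Otherwise, $\theta_i=w_i(y_i)\ge\mu-1/n\ge\mu/2>n^{-1/3}$ for all $i$, and in particular $A^+=A$.
Lemma~\ref{lem:capped} gives $\sum_{l\in A}1/u_l\le n^{4/3}$.
Taking $S=\{i\}$ in \eqref{eq:capped}, we obtain
\[
\frac{\theta_i}{u_i}\le k+\frac{n^{4/3}}{k}=2k.
\]
Thus $u_i\ge\mu/(4k)$, and the final utility of agent $i$ is at least $\frac12\cdot\frac1{6e}\,u_i\ge\mu/(48ek)$.
\end{proof}

\section{Envy-free Mechanisms}\label{sec:ef}

In this section, we show that envy-free mechanisms reach the same exponents.

\begin{theorem}\label{thm:ef}
In the additive setting, for every $q\in(0,\infty]$, there is an envy-free mechanism with approximation ratio at most $8\cdot3^{1/q}\lceil n^{q/(3q+1)}\rceil$ for $q$-welfare.
In the matching setting, there is an envy-free mechanism with approximation ratio at most $18n^{2/3}$ for egalitarian welfare.
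\end{theorem}

The idea is to let every agent choose from one common list, which rules out envy.
The list contains two copies of each bundle of an optimal allocation, scaled down according to demand.
The scaling comes from the following rationing lemma, which is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:prices}
Let $\Lambda$ be a finite set of options with integer thresholds $c_\lambda\ge1$.
Suppose that each agent $i$ has values $w_{i\lambda}\ge0$, not all zero.
Then there are an assignment $\sigma:N\to\Lambda$ and prices $p_\lambda$ such that $\sigma(i)$ maximizes $w_{i\lambda}/p_\lambda$ for every $i$, and
\[
\max\{c_\lambda,n_\lambda\}\le p_\lambda\le\max\{c_\lambda,n_\lambda+1\},\qquad\text{where }n_\lambda=|\sigma^{-1}(\lambda)|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
We begin with a construction used in both settings.
Suppose that we are given an integer $k\ge1$ and numbers $w_{il}\in[0,1]$ for $i,l\in N$, with $\theta_i:=w_{ii}>0$.
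For each $l\in N$, create an option $(l,1)$ with threshold $1$ and an option $(l,2)$ with threshold $k$.
Both are worth $w_{il}$ to agent $i$.
Apply Lemma~\ref{lem:prices}, and let $u_i>0$ be the ratio of value to price for the option assigned to agent $i$.

Comparing this option with $(i,1)$ gives $\theta_i/u_i\le p_{(i,1)}\le n_{(i,1)}+1$.
Comparing it with $(i,2)$ gives a similar bound, and we obtain
\begin{equation}\label{eq:ef1}
\sum_i\frac{\theta_i}{u_i}\le2n,\qquad\frac{\theta_i}{u_i}\le\max\{k,\,n_{(i,2)}+1\}.
\end{equation}
An agent assigned to an option $(l,2)$ has $u_i\le1/k$.
Therefore,
\begin{equation}\label{eq:ef2}
\sum_ln_{(l,2)}\le\sum_i\min\Big\{1,\frac1{ku_i}\Big\}.
\end{equation}

\paragraph{Additive setting}
Let $y$ be an optimal allocation, let $w_{il}=v_i(y_l)$, and let $k$ and $D$ be as in \eqref{eq:kD}.
By \eqref{eq:ef1}, an agent with $u_i<\theta_i/(2k)$ has $n_{(i,2)}\ge k$.
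By \eqref{eq:ef2} and Lemma~\ref{lem:holder}, we have $\sum_ln_{(l,2)}\le2kD$.
So there are at most $2D$ such agents, and Lemma~\ref{lem:floor} applies.

If $u_i\ge1/(2D)$, give agent $i$ the bundle $y_l/p_{(l,t)}$, where $(l,t)=\sigma(i)$.
Otherwise, give her $\frac1{2D}\one$.
Every agent then holds a favorite bundle from a common list, so nobody is envious.
Since $p_\lambda\ge n_\lambda$, the bundles of the first kind use at most $2$ units of each item.
By Lemma~\ref{lem:floor}(a), those of the second kind use at most $3/2$ units.

Divide all bundles by $4$, and share the remainder of each item equally among all agents.
Neither step creates envy.
Agent $i$ now has utility at least $\frac14\max\{u_i,1/(2D)\}$, and Lemma~\ref{lem:floor}(b) gives the claimed ratio.

\paragraph{Matching setting}
Let $y$ be an allocation with optimal egalitarian welfare $\mu$.
If $\mu\le2n^{-1/3}$, equal division suffices.
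Otherwise, let $k=\lceil n^{2/3}\rceil$ and $w_{il}=\max\{v_i(y_l)-1/n,0\}$, so that $\theta_i\ge\mu/2>n^{-1/3}$.
Associate with the option $\lambda=(l,t)$ the bundle
\[
\frac1{3p_\lambda}\,y_l+\frac1{3n}\Big(1-\frac1{p_\lambda}\Big)\one.
\]
It has mass $1/3$, and its value to agent $i$ is $\frac1{3n}+\frac1{3p_\lambda}(v_i(y_l)-\frac1n)$.
Since $u_i>0$, the bundle of $\sigma(i)$ is a favorite of agent $i$, and it is worth at least $u_i/3$ to her.
Give every agent this bundle.
This uses at most $2/3+1/3$ of each item.
Sharing the remainder equally brings every bundle to mass $1$ and creates no envy.

By \eqref{eq:ef1}, we have $\sum_i1/u_i\le2n^{4/3}$, so \eqref{eq:ef2} gives $\sum_ln_{(l,2)}\le2n^{2/3}$.
Using \eqref{eq:ef1} again, $\theta_i/u_i\le3n^{2/3}$.
Hence every agent has utility at least $\mu/(18n^{2/3})$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section, we show that all of our exponents are optimal.
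Throughout, $\M$ is either a mechanism with incentive ratio at most $\rho$, or an envy-free mechanism.
In the latter case, we set $\rho=1$.

Both constructions use \emph{groups} of $K\ge2$ agents.
Each member of a group has a \emph{private item}, and the group has one \emph{group item}.
A member is \emph{regular} if she has value $1/K$ for her private item and $1-1/K$ for the group item.
Regular members cannot all be well off, which limits how much of the group item a special member can be given.

\begin{lemma}\label{lem:group}
Fix a group and the reports of all agents outside it.
For each member $i$, fix an arbitrary valuation $v_i'$.
Let $s_i$ be her share of the group item under $\M$ when she reports $v_i'$ and all other members are regular.
Then $\frac1K\sum_is_i\le2\rho/(K-1)$.
If $\M$ is envy-free, then $s_i\le2/(K-1)$ for every $i$.
\end{lemma}

\begin{proof}
Suppose that $\M$ has incentive ratio at most $\rho$, and consider the profile in which all members are regular.
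Their total utility is at most $K\cdot\frac1K+1=2$.
By reporting $v_i'$, member $i$ obtains a true utility of at least $(1-1/K)s_i$.
Hence $(1-1/K)\sum_is_i\le2\rho$.

Suppose that $\M$ is envy-free.
When $i$ reports $v_i'$, the $K-1$ regular members have total utility at most $\frac{K-1}K+(1-\frac1K)$, so one of them has utility at most $2/K$.
She does not envy $i$, and hence $(1-1/K)s_i\le2/K$.
\end{proof}

\subsection{The Additive Setting}

\begin{theorem}\label{thm:lower}
Let $q\in(0,\infty]$, and suppose that $K=\lfloor n^{q/(3q+1)}/2\rfloor\ge2$.
In the additive setting, the approximation ratio of $\M$ for $q$-welfare is at least
\[
\frac{K-1}{3^{1/q}(2\rho+1)}.
\]
\end{theorem}

\begin{proof}
Let $G=\lfloor n/K\rfloor$ and $\delta=K/G$.
The choice of $K$ gives $G\ge K^{2+1/q}$, so $\delta\le K^{-1-1/q}$.
Form $G$ groups of size $K$, with group items $z_1,\dots,z_G$, and add a common item $o$.
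Each agent outside the groups values only an item of her own.

Call a member of group $g$ \emph{needy} if she has value $\delta$ for $z_g$ and $1-\delta$ for $o$.
For a tuple $r=(r_1,\dots,r_G)$ containing one member of each group, let $v^r$ be the profile in which $r_1,\dots,r_G$ are needy and all other members are regular.

In $v^r$, we can give each needy agent her group item and every other agent her own item.
The needy agents then have utility $\delta$, and the others have utility at least $1/K\ge\delta$.
For finite $q$, we have $nK^q\le2GK^{q+1}\le2G\delta^{-q}$.
Therefore, for every $q\in(0,\infty]$,
\begin{equation}\label{eq:opt}
L_N^*\le(3G)^{1/q}/\delta.
\end{equation}

Choose $r$ uniformly at random.
By Lemma~\ref{lem:group}, applied after fixing $r_h$ for all $h\ne g$, the expected share of $z_g$ that $r_g$ receives is at most $2\rho/(K-1)$.
The needy agents' shares of $o$ sum to at most $1$.
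Hence there is a tuple $r$ for which the average utility of the needy agents in $\M(v^r)$ is at most
\[
\frac{2\rho\,\delta}{K-1}+\frac1G\le\frac{(2\rho+1)\,\delta}{K-1}.
\]
A power mean with negative exponent is at most the arithmetic mean.
So the utility vector $u$ of $\M(v^r)$ satisfies $L(u)\ge G^{1/q}(K-1)/((2\rho+1)\delta)$.
Comparing with \eqref{eq:opt} proves the theorem.
\end{proof}

\subsection{The Matching Setting}

In a matching, an agent whose value is spread thinly over many items can collect very little of it.
As a result, a single needy agent is enough, and we can use two levels of competition for the item that she needs.

\begin{theorem}\label{thm:lower-matching}
Suppose that $K=\lfloor n^{1/3}\rfloor-1\ge2$.
In the matching setting, the approximation ratio of $\M$ for egalitarian welfare is at least
\[
\frac{(K-1)^2}{2\rho^2+\rho+1}.
\]
\end{theorem}

\begin{proof}
Let $\delta=1/K$ and $\eta=\delta/(1-\delta)=1/(K-1)$.
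Form $K^2$ groups of size $K$, with group items $z_g$, and add a common item $o$.
This leaves $E=n-K^3\ge2(K^2+1)$ agents and $E-K^2-1\ge E/2$ items.
Each remaining agent values a single remaining item, and each such item is valued by at most two of them.

We use two further valuations for a member of group $g$.
\begin{itemize}
\item A \emph{leader} has value $\delta$ for $z_g$ and $1-\delta$ for $o$.
\item A \emph{needy} agent has value $(1-\delta)/(n-1)$ for every item except her private item, and an additional value of $\delta$ for $o$.
\end{itemize}
For a tuple $r$ containing one member of each group, let $v^r$ be the profile in which the agents $r_g$ are leaders and all other members are regular.
Let $v^{r,g}$ be obtained from $v^r$ by making $r_g$ needy.
Let $t(r,g)$ be her share of $o$ in $\M(v^{r,g})$.

The optimal egalitarian welfare of $v^{r,g}$ is at least $\delta$.
Indeed, give $o$ to the needy agent, the group items to the leaders, the private items to the regular members, and half of her item to each remaining agent.
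Under $\M$, the needy agent has utility at most $\delta\,t(r,g)+(1-\delta)/(n-1)\le\delta\,t(r,g)+1/n$.
Hence the approximation ratio $R$ satisfies
\[
\frac1R\le t(r,g)+\frac Kn\le t(r,g)+\eta^2\qquad\text{for all }r,g.
\]
It suffices to find $r$ and $g$ with $t(r,g)\le(2\rho^2+\rho)\eta^2$.

Suppose that $\M$ has incentive ratio at most $\rho$, and choose $r$ and $g$ uniformly and independently.
In $\M(v^r)$, the expected share of $z_g$ that $r_g$ receives is at most $2\rho\eta$ by Lemma~\ref{lem:group}.
Her expected share of $o$ is at most $1/K^2\le\eta^2$.
By pretending to be needy, she obtains a true utility of at least $(1-\delta)\,t(r,g)$.
Thus
\[
(1-\delta)\,\mathbb{E}[t(r,g)]\le\rho\big(2\rho\eta\delta+(1-\delta)\eta^2\big),
\]
which gives $\mathbb{E}[t(r,g)]\le(2\rho^2+\rho)\eta^2$.

Suppose that $\M$ is envy-free, and fix any $r$ and $g$.
In $\M(v^{r,g})$, one of the $K^2-1$ leaders receives at most $1/(K^2-1)\le\eta^2$ of $o$.
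By Lemma~\ref{lem:group}, she receives at most $2\eta$ of her group item.
She does not envy the needy agent, so $(1-\delta)\,t(r,g)\le2\eta\delta+(1-\delta)\eta^2$.
This gives $t(r,g)\le3\eta^2$.
\end{proof}

Together with Theorems~\ref{thm:truthful}, \ref{thm:truthful-matching} and~\ref{thm:ef}, the two lower bounds establish every entry of the table in the introduction.

\section{Discussion and Future Directions}

We have shown that truthfulness and envy-freeness each cost a factor of $\Theta(n^{1/3})$ in egalitarian welfare with additive valuations, and a factor of $\Theta(n^{2/3})$ in one-sided matching.
In the additive setting, cardinal reports therefore improve on the linear loss of ordinal mechanisms by a polynomial factor.
On the other hand, tolerating a constant incentive ratio does not change the exponents.

Our truthful and envy-free mechanisms are different, and we do not know whether one mechanism can satisfy both requirements with the same ratios.
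In the matching setting, we treat only egalitarian welfare, and the optimal exponents for finite $q$ remain open.
Finally, we have not optimized the constant factors, and they grow exponentially in $1/q$.
It would be interesting to obtain bounds that are uniform as the objective approaches Nash welfare.

\begin{thebibliography}{ACFMM16}

\bibitem[ACGH20]{ACGH20}
R.~Abebe, R.~Cole, V.~Gkatzelis, and J.~D. Hartline.
A truthful cardinal mechanism for one-sided matching.
In \emph{SODA}, pages 2096--2113, 2020.

\bibitem[AD15]{AD15}
Y.~Aumann and Y.~Dombb.
The efficiency of fair division with connected pieces.
\emph{ACM Transactions on Economics and Computation}, 3(4), 2015.

\bibitem[ACFMM16]{ACFMM16}
H.~Aziz, J.~Chen, A.~Filos-Ratsikas, S.~Mackenzie, and N.~Mattei.
Egalitarianism of random assignment mechanisms.
In \emph{AAMAS}, 2016. Full version on arXiv, 2015.

\bibitem[BFT11]{BFT11}
D.~Bertsimas, V.~F. Farias, and N.~Trichakis.
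The price of fairness.
\emph{Operations Research}, 59(1):17--31, 2011.

\bibitem[CKKK12]{CKKK12}
I.~Caragiannis, C.~Kaklamanis, P.~Kanellopoulos, and M.~Kyropoulou.
The efficiency of fair division.
\emph{Theory of Computing Systems}, 50(4):589--610, 2012.

\bibitem[CDZ11]{CDZ11}
N.~Chen, X.~Deng, and J.~Zhang.
How profitable are strategic behaviors in a market?
In \emph{ESA}, pages 106--118, 2011.

\bibitem[CGG13]{CGG13}
R.~Cole, V.~Gkatzelis, and G.~Goel.
Mechanism design for fair division: allocating divisible items without payments.
In \emph{EC}, pages 251--268, 2013.

\bibitem[Fal04]{F04}
B.~Faltings.
A budget-balanced, incentive-compatible scheme for social choice.
In \emph{Agent-Mediated Electronic Commerce VI}, 2004.

\bibitem[FFZ14]{FFZ14}
A.~Filos-Ratsikas, S.~K.~S. Frederiksen, and J.~Zhang.
Social welfare in one-sided matchings: random priority and beyond.
In \emph{SAGT}, 2014.

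\bibitem[GC10]{GC10}
M.~Guo and V.~Conitzer.
Strategy-proof allocation of multiple items between two agents without payments or priors.
In \emph{AAMAS}, pages 881--888, 2010.

\bibitem[HSTZ11]{HSTZ11}
L.~Han, C.~Su, L.~Tang, and H.~Zhang.
On strategy-proof allocation without payments or priors.
In \emph{WINE}, pages 182--193, 2011.

\bibitem[SS71]{SS71}
L.~S. Shapley and M.~Shubik.
The assignment game I: the core.
\emph{International Journal of Game Theory}, 1:111--130, 1971.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:prices}}\label{sec:appendix}

Choose an assignment $\sigma$ that maximizes
\[
\Psi(\sigma)=\frac{\prod_{i\in N}w_{i\sigma(i)}}{\prod_{\lambda\in\Lambda}\prod_{s=1}^{n_\lambda}\max\{c_\lambda,s\}}.
\]
The maximum is positive, so $w_{i\sigma(i)}>0$ for all $i$.
Write $\underline p_\lambda=\max\{c_\lambda,n_\lambda\}$ and $\overline p_\lambda=\max\{c_\lambda,n_\lambda+1\}$.

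Build a directed multigraph on $\Lambda$.
For each agent $i$ and each $\lambda\ne\sigma(i)$, it has an arc from $\sigma(i)$ to $\lambda$ with \emph{gain} $w_{i\lambda}/w_{i\sigma(i)}$.
The gain of a walk is the product of the gains of its arcs.
The arcs of a simple path or a simple cycle have distinct tails, so they belong to distinct agents.
We may therefore move all these agents along their arcs at once.

For a simple cycle, this multiplies $\Psi$ by the gain of the cycle.
Hence every simple cycle has gain at most $1$.
For a simple path $Q$ from $\kappa$ to $\lambda\ne\kappa$, it multiplies $\Psi$ by $\operatorname{gain}(Q)\cdot\underline p_\kappa/\overline p_\lambda$.
Hence
\begin{equation}\label{eq:path}
\underline p_\kappa\cdot\operatorname{gain}(Q)\le\overline p_\lambda.
\end{equation}
This also holds for the path with no arcs, where $\kappa=\lambda$.

Let $p_\lambda$ be the maximum of $\underline p_\kappa\cdot\operatorname{gain}(Q)$ over all $\kappa$ and all walks $Q$ from $\kappa$ to $\lambda$.
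Deleting a simple cycle from a walk does not decrease its gain, so the maximum is attained by a simple path.
The path with no arcs shows that $p_\lambda\ge\underline p_\lambda$, and \eqref{eq:path} shows that $p_\lambda\le\overline p_\lambda$.

Finally, extend a maximizing walk to $\sigma(i)$ by the arc of agent $i$ to $\lambda$.
This gives $p_\lambda\ge p_{\sigma(i)}\,w_{i\lambda}/w_{i\sigma(i)}$, that is, $w_{i\sigma(i)}/p_{\sigma(i)}\ge w_{i\lambda}/p_\lambda$.
\qed

\end{document}
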